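\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\pp}{\mathsf{p}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\WF}{WF}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\cork}{cork}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{remark}{Remark}[section]

\begin{document}
\title[Non-diffractive cones]{Diffraction and rigidity in a conical singular space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $C(Y)$ be an $n$-dimensional product cone over a smooth closed manifold $Y$. Galkowski and Wunsch conjectured that the tip diffracts waves unless $Y$ is a quotient of the unit sphere, and they verified this for $n=3$ and analytic $Y$. We prove the conjecture for $n\leq6$, without analyticity. In every dimension we prove it when some point of $Y$ carries no geodesic loop of length at most $\pi$, and when $Y$ is close to a spherical space form. We also show, in every dimension, that the section of a non-diffractive cone has periodic geodesic flow and that all its eigenvalues are eigenvalues of the unit sphere. The proofs use the Hadamard parametrix and the finite speed of propagation on $Y$, together with a study of Lagrangian distributions supported on their fronts.
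\end{abstract}

\maketitle

\section{Introduction}

Let $(Y,h)$ be a smooth, closed, connected Riemannian manifold of dimension $d=n-1\geq2$. Let $X=C(Y)=(0,\infty)_r\times Y$ carry the metric $g=dr^2+r^2h$, and let $\Delta_g$ be the Friedrichs extension of its Laplacian. A wave that strikes the tip of $X$ usually produces a new singular front, the diffracted wave. We refer to Cheeger--Taylor \cite{CT} for product cones, to Melrose--Wunsch \cite{MW} for general conic metrics, and to Ford--Wunsch \cite{FW} for the amplitude of this wave.

In this paper we ask which cones do not diffract. Following Galkowski and Wunsch \cite{GW}, we call $C(Y)$ \emph{non-diffractive} if the singular support of the kernel of $e^{-it\sqrt{-\Delta_g}}$ is the closure of the set of pairs joined by a geodesic of length $|t|$ that misses the tip. If $Y$ has constant curvature $1$, then $X$ is a quotient of $\R^n\setminus\{0\}$, and it is non-diffractive by the method of images. It is conjectured in \cite[Section 1]{GW} that there are no other smooth examples. That paper proves two results, both for real analytic $Y$: the geodesic flow of $Y$ must be $2\pi$-periodic, and the conjecture holds for $n=3$. Our results are the following.

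\begin{theorem}\label{thm:main}
Suppose that $C(Y)$ is non-diffractive. Then $(Y,h)$ has constant sectional curvature $1$ in each of the following cases:
\begin{enumerate}
\item[(i)] $n\leq6$;
\item[(ii)] $n$ is arbitrary, and some point of $Y$ is not the base point of a geodesic loop of length at most $\pi$ (in this case $Y$ is the unit sphere);
\item[(iii)] $n$ is arbitrary, and $h$ lies in a sufficiently small $C^2$ neighborhood of a given metric of constant curvature $1$ on $Y$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:spec}
Let $n\geq3$ be arbitrary and suppose that $C(Y)$ is non-diffractive. Then $2\pi$ is a period of every unit speed geodesic of $Y$, and
\begin{equation}\label{spec}
\operatorname{spec}(-\Delta_h)\subset\{k(k+n-2):k=0,1,2,\dots\}=\operatorname{spec}(-\Delta_{\mathbb S^{n-1}}).
\end{equation}
\end{theorem}

\begin{remark}
Theorem \ref{thm:main}(i) settles the conjecture for $n=3,4,5,6$. For $n\geq7$ we do not prove it without the hypothesis in (ii) or (iii). To our knowledge, Theorem \ref{thm:main} and the inclusion \eqref{spec} are new for $n\geq4$ even when $Y$ is analytic.
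\end{remark}

\begin{remark}
The method comes from the heat kernel estimates of Huang and Zhang \cite{HZ}; see also Jia--Zhang \cite{JZ}. One transfers the problem to the wave group of $Y$ up to time $\pi$, and then applies the Hadamard parametrix and the finite speed of propagation. Here these tools give identities instead of bounds. The reality of the Hadamard coefficients leads to \eqref{spec}, and finite speed determines the spectral projectors at points a distance $\pi$ apart. The main difficulty is that a smooth wave front need not admit the stratification used in \cite{GW}.
\end{remark}

\begin{remark}
Several other steps have classical models. The link between supports and the parity of symbols underlies the theory of sharp fronts \cite{Ga}. Lemma \ref{lem:key}(a) is related to Warner's work on conjugate loci \cite{Wa}, and Lemma \ref{lem:key}(c) is a smooth substitute for the microlocal Holmgren theorem \cite[Theorem 8.5.6]{Ho}. Our use of heat invariants follows Tanno \cite{Ta}; see also Zelditch \cite{Ze}. The count of zeros in Section \ref{sec:loop} imitates Kobayashi--Ochiai \cite{KO}.
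\end{remark}

\section{Construction of the diffraction kernel}

Put $\alpha=(d-1)/2$ and $P=\sqrt{-\Delta_h+\alpha^2}$. In the functional calculus of \cite{CT}, kernels on $X$ are functions of $P$. For example, the heat kernel is $(2t)^{-1}(rs)^{-\alpha}e^{-(r^2+s^2)/4t}I_P(rs/2t)$, and the starting point of \cite{HZ} is the formula
\[
I_P(z)=\frac1\pi\int_0^\pi e^{z\cos\tau}\cos(\tau P)\,d\tau-\frac{\sin(\pi P)}\pi\int_0^\infty e^{-z\cosh\tau}e^{-\tau P}\,d\tau .
\]
Diffraction is governed by the endpoint $\tau=\pi$. For $y\in Y$ set
\[
u_y=e^{-i\pi P}\delta_y,\qquad G_y=\{\exp_y(\pi\eta):|\eta|=1\}.
\]
If $y'\notin G_y$, the principal symbol of the diffracted wave going from $(r,y)$ to $(s,y')$ is a nonvanishing multiple of $u_y(y')$; see \cite{CT} and \cite[Corollary 2.3]{FW}. Hence, as noted in \cite{GW}, a non-diffractive cone satisfies
\begin{equation}\label{ND}
\supp u_y\subset G_y\qquad\text{for all }y\in Y.
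\end{equation}
This is the only property of the cone that we shall use.

Fix $y$ and write $u=u_y$, $G=G_y$. Let $\Phi_t$ be the homogeneous unit speed geodesic flow on $T^*Y\setminus0$, let $\Lambda=\Phi_\pi(T_y^*Y\setminus0)$, and let $\pp:\Lambda\to Y$ be the projection. Then $\Lambda$ is a closed, connected, embedded conic Lagrangian, and its front $\pp(\Lambda)=G$ has measure zero. The operator $e^{-i\pi P}$ is a classical elliptic Fourier integral operator of order $0$ \cite{DG}. So $u\in I^{d/4}(Y,\Lambda)$ is classical and elliptic, and $\WF(u)=\Lambda$.

Let $\cork(\rho)\geq1$ be the dimension of the kernel of $d\pp$ at $\rho\in\Lambda$. This function is upper semicontinuous. We call coordinates $x=(x',x'')\in\R^k\times\R^{d-k}$ \emph{adapted} at $\rho$ if $(x'',\xi')$ are local coordinates on $\Lambda$ at $\rho$. This happens in the following two cases.
\begin{enumerate}
\item[(A)] $\cork(\rho)=k$, and $x''\circ\pp$ is a submersion at $\rho$. Indeed, a vector in $T_\rho\Lambda$ with $dx''=0$ is then vertical. Viewed as a covector, it annihilates the range of $d\pp$, so it vanishes if its $\xi'$ part does.
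\item[(B)] $k=d$, and the graph of $dx_d$ meets $\Lambda$ transversally at $\rho$. Such a function $x_d$ always exists, since we may choose its Hessian.
\end{enumerate}
In adapted coordinates there is a real function $H(x'',\theta)$, homogeneous of degree one in $\theta\in\R^k$, such that near $\rho$
\[
\Lambda=\{x'=H_\theta,\ \xi'=\theta,\ \xi''=-H_{x''}\},\qquad \cork=\dim\ker H_{\theta\theta}.
\]
Thus $\cork\leq k$ near $\rho$, with equality exactly where $H_{\theta\theta}=0$. If equality holds on an open set, then locally $H=\theta\cdot F(x'')$, and $\Lambda$ is there an open piece of the conormal bundle $N^*S$ of $S=\{x'=F(x'')\}$. (Zero sections are always removed.)

Every classical Lagrangian distribution associated with $\Lambda$ can be written, microlocally near $\rho$, as
\begin{equation}\label{normal}
\int_{\R^k} e^{i(x'\cdot\theta-H(x'',\theta))}a(x'',\theta)\,d\theta
\end{equation}
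with a classical symbol $a$ that is unique modulo $S^{-\infty}$; see \cite[Section 25.1]{Ho}. For $u$ we need information on every term of $a$.

\begin{lemma}\label{lem:real}
In any adapted coordinates, the amplitude of $u$ satisfies, locally,
\begin{equation}\label{real}
a\sim\kappa\sum_{l\geq0}i^{-l}a_l(x'',\theta),
\end{equation}
where $\kappa\neq0$ is a constant, $a_l$ is real and homogeneous of degree $\frac{d-k}2-l$, and $a_0>0$.
\end{lemma}

\begin{proof}
Choose an integer $L$ such that $\tau=\pi/L$ is less than the injectivity radius. For $t$ near $\tau$, the Hadamard parametrix \cite[Section 17.4]{Ho} gives
\[
\cos(tP)(x,z)\sim\sum_{l\geq0}w_l(x,z)\,\chi_+^{l-\alpha-1}\big(t-\dist(x,z)\big),\qquad \chi_+^b(s)=\frac{s_+^b}{\Gamma(b+1)}.
\]
The $w_l$ are real, because the transport equations are real. Since $e^{-itP}$ is twice the part of $\cos(tP)$ with negative time frequency, we have, modulo a smooth kernel,
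\[
e^{-i\tau P}(x,z)=\int_0^\infty e^{i\lambda(\dist(x,z)-\tau)}B(x,z,\lambda)\,d\lambda,\qquad B\sim\frac1\pi\sum_{l\geq0}w_l\,(-i\lambda)^{\alpha-l}.
\]
Now $u=(e^{-i\tau P})^L\delta_y$, and these compositions are transversal. Hence $u$ is an oscillatory integral with the real nondegenerate phase
\[
\varphi=\sum_{j=1}^L\lambda_j\big(\dist(z_j,z_{j-1})-\tau\big),\qquad z_0=y,\quad z_L=x.
\]
Its amplitude is a product of $L$ copies of $B$. We localize it near the critical ray corresponding to $\rho$, using a real cutoff that is homogeneous of degree zero.

To find $a(x'',\lambda\theta)$, take the Fourier transform in $x'$ at $\lambda\theta$ and replace each $\lambda_j$ by $\lambda\lambda_j$. The phase becomes $\lambda(\varphi-x'\cdot\theta)$. Its critical point is nondegenerate because the coordinates are adapted, and its critical value is $-\lambda H$. Apart from a constant and a power of $\lambda$, the amplitude is a series in $(i\lambda)^{-1}$ with real coefficients. The stationary phase expansion \cite[Theorem 7.7.5]{Ho} preserves this form: its $l$-th term is $(i\lambda)^{-l}$ times a real differential operator, and the signature factor is locally constant. This proves \eqref{real}. The degree and the nonvanishing of $a_0$ follow because $u$ is elliptic of order $d/4$.
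\end{proof}

\section{The proof of the periodicity and the spectral inclusion}

This section proves Theorem \ref{thm:spec}. It follows from parts (a) and (b) of the next lemma. Part (c) is needed in Section \ref{sec:rigid}. We write $-\Lambda$ for the image of $\Lambda$ under $\xi\mapsto-\xi$.

\begin{lemma}\label{lem:key}
Assume that $\supp u\subset G$.
\begin{enumerate}
\item[(a)] We have $\Lambda=-\Lambda$.
\item[(b)] Let $v\neq0$ be a classical Lagrangian distribution associated with $\Lambda$ and supported in $G$. Let $k$ be the minimum of $\cork$ on $\WF(v)$. Then there are a point $x_0\in\supp v$ and a submanifold $S\ni x_0$ of codimension $k$ such that $\Lambda=N^*S$ over a neighborhood of $x_0$.
\item[(c)] Let $\phi$ be smooth and real near $x_0\in G$, with $d\phi(x_0)\neq0$. If $\phi|_G$ has a local minimum at $x_0$, then $(x_0,d\phi(x_0))\in\Lambda$.
\end{enumerate}
\end{lemma}

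We shall repeatedly use one observation. Suppose that $\Lambda\subset N^*S$ over a neighborhood of a point, where $S=\{x'=0\}$. Then $u$ is supported in $S$ there, so it is a finite sum
\begin{equation}\label{layer}
u=\sum_\beta b_\beta(x'')\,\partial_{x'}^\beta\delta(x').
\end{equation}
The $b_\beta$ are smooth, since they are multiples of $\int x'^\beta u\,dx'$ and $\xi'\neq0$ on $\WF(u)$. The amplitude of \eqref{layer} is $(2\pi)^{-k}\sum b_\beta(i\theta)^\beta$. Comparing it with \eqref{real} near a point of $\Lambda$, we see that $m=(d-k)/2$ is an integer and that
\begin{equation}\label{breal}
b_\beta(x'')\in\kappa\, i^{-m}\,\R\qquad\text{for every }\beta.
\end{equation}

Let us deduce Theorem \ref{thm:spec} from the lemma. Since $-\Lambda=\Phi_{-\pi}(T^*_yY\setminus0)$, part (a) says that every unit speed geodesic starting at $y$ returns to $y$ at time $2\pi$. This holds for all $y$, so $\gamma(t+2\pi)=\gamma(t)$ for all $\gamma$ and $t$.

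It follows that $Q=e^{-2\pi iP}$ is a classical pseudodifferential operator. Its principal symbol is a constant $c$, the Maslov factor \cite[Section 3]{DG}. We have $\bar u=e^{i\pi P}\delta_y$, so
\[
v=u-c\bar u=(Q-c)\bar u
\]
is a classical Lagrangian distribution of lower order than $u$, supported in $G$. Suppose that $v\neq0$, and take $x_0\in\supp v$ from part (b). By \eqref{layer} and \eqref{breal}, $\bar u$ is a constant multiple of $u$ near $x_0$, and hence so is $v$. Since $u$ is elliptic and $v$ has lower order, $v$ vanishes near $x_0$. This is a contradiction.

Therefore $v=0$ for every $y$, which means that $Q=c$. Applying $Q$ to a constant function gives $c=e^{-2\pi i\alpha}$. Thus
\begin{equation}\label{specP}
\operatorname{spec}P\subset\{\alpha,\alpha+1,\alpha+2,\dots\},
\end{equation}
and this is \eqref{spec}.

It remains to prove Lemma \ref{lem:key}. The following fact takes the place of a stratification.

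\begin{lemma}\label{lem:sard}
Let $S=\{x'=0\}$ in a coordinate chart. Almost every $x_0=(0,x_0'')\in S$ has the following two properties: $x_0''$ is a regular value of $x''\circ\pp$, and $\Lambda\cap T^*_{x_0}Y\subset N^*_{x_0}S$.
\end{lemma}

We call such a point \emph{generic}.

\begin{proof}
There is nothing to prove if $S$ is a point. Otherwise the first property is Sard's theorem. For the second, let $E=\pp^{-1}(S)$. For $\rho\in E$, choose a submanifold $N\subset\Lambda$ of least possible dimension $e(\rho)$ that contains a neighborhood of $\rho$ in $E$. Then $dx'=0$ on $T_\rho N$, since otherwise a component of $x'$ would cut out a smaller submanifold. The same $N$ serves for all nearby $\rho'\in E$ with $e(\rho')=e(\rho)$. Hence $E$ is a countable union of sets $E_j\subset N_j$, where $N_j$ is a submanifold and $dx'|_{TN_j}=0$ at the points of $E_j$.

The form $\xi\cdot dx$ vanishes on $\Lambda$, so $\xi''\cdot dx''|_{TN_j}=0$ at these points. A point of $E_j$ with $\xi''\neq0$ is therefore a critical point of $x''|_{N_j}$. A second application of Sard's theorem finishes the proof.
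\end{proof}

\subsection{The proof of Lemma \ref{lem:key}(a)}
Suppose that the open subset $\mathcal O=\Lambda\setminus(-\Lambda)$ of $\Lambda$ is not empty. Let $k$ be the minimum of $\cork$ on $\mathcal O$. Near a point where it is attained, $\cork$ is constant. So $\mathcal O$ contains an open piece of $N^*S$, where $S=\{x'=0\}$ has codimension $k$. Choose $\rho_0$ in this piece over a generic point $x_0\in S$.

\textbf{Case 1.} $k=1$. The only points of $\Lambda$ over $x_0$ are those on the ray through $\rho_0$. Since $\Lambda$ is closed, it is one half of $N^*S$ over a neighborhood of $x_0$. Then $u$ has the form \eqref{layer}, whose wave front set is symmetric. This contradicts $\WF(u)=\Lambda$.

\textbf{Case 2.} $k\geq2$. The set
\[
\Gamma=\{\theta\in\R^k\setminus0:\ (x_0;\theta,0)\in\overline{\mathcal O}\}
\]
is nonempty and closed in the connected set $\R^k\setminus0$. We show that it is open. It then follows that $-\rho_0\in\Lambda$, which contradicts $\rho_0\in\mathcal O$.

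Let $\theta_1\in\Gamma$ and $\rho_1=(x_0;\theta_1,0)$. By semicontinuity, $\cork\geq k$ on $\overline{\mathcal O}$. Also $x''\circ\pp$ is a submersion at $\rho_1$. Hence $\cork(\rho_1)=k$, and the coordinates are adapted by (A). The generating function satisfies $H_{\theta\theta}=0$ on $\overline{\mathcal O}$. Using $(x'',\theta)$ as coordinates on $\Lambda$, we claim that
\begin{equation}\label{sat}
(x_0'',\theta)\in\overline{\mathcal O}\qquad\text{for all $\theta$ near }\theta_1.
\end{equation}

This is clear if $\rho_1$ is an interior point of $\overline{\mathcal O}$. If it is not, then $\rho_1$ is a limit of points near which $\Lambda$ and $-\Lambda$ coincide. So $-\Lambda$ contains $\rho_1$ and has the same tangent space there as $\Lambda$. It therefore has a generating function $\tilde H$ in the same variables, and locally $\mathcal O=\{dH\neq d\tilde H\}$. By Euler's identity, $\overline{\mathcal O}=\supp(H-\tilde H)$.

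Where $dH\neq d\tilde H$, the corresponding point of $-\Lambda$ lies in $-\mathcal O$. Its corank is at least $k$, so $\tilde H_{\theta\theta}=0$ there too. Thus $(H-\tilde H)_{\theta\theta}$ vanishes on the support of $H-\tilde H$, and hence everywhere. On a product neighborhood we get $H-\tilde H=\theta\cdot w(x'')$. Consequently $\overline{\mathcal O}=\{x''\in\supp w\}$ there, and \eqref{sat} follows.

By \eqref{sat}, $H_\theta(x_0'',\theta)=H_\theta(x_0'',\theta_1)=0$ for $\theta$ near $\theta_1$. So the points in \eqref{sat} lie over $x_0$. They have $\xi''=0$ because $x_0$ is generic. Hence $\Gamma$ is open.

\subsection{The proof of Lemma \ref{lem:key}(b)}
Let $W=\WF(v)$. Since $G$ has measure zero, $v$ vanishes on every open set where it is smooth. Thus $\supp v=\pp(W)$.

Write $v$ in the form \eqref{normal}, in coordinates of type (A) at a point of $W$ of corank $k$. Some homogeneous term of its amplitude is nonzero on a nearby open set. This set lies in $W$, so $H_{\theta\theta}=0$ on it. After replacing $x'$ by $x'-F(x'')$, we obtain an open set $U\subset\R^{d-k}$ and an open cone $\Gamma\subset\R^k$ such that, on $U\times\Gamma$, we have $H=0$ and that homogeneous term has no zeros. Put $S=\{x'=0\}$. By part (a), $\Lambda$ coincides with $N^*S$ near $(0,x'';\pm\theta,0)$ for all $(x'',\theta)\in U\times\Gamma$.

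Let $x_0=(0,x_0'')$ be generic, with $x_0''\in U$. Then $\xi'\neq0$ on $\Lambda$ over a neighborhood of $x_0$. So we can define the restriction
\[
v_0(x')=\psi(x')\,v(x',x_0''),
\]
where $\psi$ has small support and equals $1$ near $0$. Over $x_0$, all points of $\Lambda$ have $\xi''=0$. Hence, after shrinking $\Gamma$, the Fourier transform $\hat v_0$ is a symbol on $\pm\Gamma$, and it is not rapidly decreasing on $\Gamma$.

The set $\Lambda_0=\Lambda\cap\{x''=x_0''\}$ is a manifold. At a point of $W\cap\Lambda_0$, the rank of $d\pp$ is at most $d-k$ and $dx''$ is onto, so $dx'$ vanishes on $T\Lambda_0$. By Sard's theorem, for each $\theta\in\Gamma$ the function $x'\mapsto\theta\cdot x'$ maps $\supp v_0$ to a null set in $\R$.

The push-forward of $x'^\beta v_0$ by this function is supported in that null set. Its Fourier transform is $\lambda\mapsto i^{|\beta|}(\partial^\beta\hat v_0)(\lambda\theta)$, which is integrable on $\R$ when $|\beta|$ is large. The push-forward is then continuous, and so it is zero. Thus the entire function $\partial^\beta\hat v_0$ vanishes on $\Gamma$ for all large $|\beta|$, and $\hat v_0$ is a nonzero polynomial.

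It follows that $\WF(v_0)$ contains every direction over $0$. Since $x_0$ is generic, $N^*_{x_0}S\subset\Lambda$. Generic points are dense and $\Lambda$ is closed, so $N^*S\subset\Lambda$ over $U$. The two manifolds have the same dimension, so this part of $N^*S$ is open in $\Lambda$. It contains the whole fiber of $\Lambda$ over a generic $x_0$. By compactness of $\Lambda/\R_+$, we conclude that $\Lambda=N^*S$ over a neighborhood of $x_0$.

\subsection{The proof of Lemma \ref{lem:key}(c)}
Suppose that the conclusion fails. By part (a), neither of $\pm d\phi(x_0)$ lies in $\Lambda$. Pick $\rho\in\Lambda$ over $x_0$. It is independent of $d\phi(x_0)$, so there are coordinates of type (B) at $\rho$, centered at $x_0$, with $x_1=\phi-\phi(x_0)$. Let $\psi$ have small support and equal $1$ near $x_0$. For $\lambda\geq1$ put
\[
g_\lambda(t)=\widehat{\psi u}\big(\lambda(te_1+e_d)\big).
\]
This entire function of $t$ has three properties.
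\begin{itemize}
\item Since $\supp(\psi u)\subset\{x_1\geq0\}$, there is $N_0$ with $|g_\lambda(t)|\leq C\lambda^{N_0}|t-i|^{N_0}$ for $\operatorname{Im}t\leq0$.
\item Since $\pm e_1$ are not singular directions of $\psi u$, there is $T>1$ such that $g_\lambda(t)=O(\lambda^{-\infty})$ uniformly for real $|t|\geq T$.
\item By Lemma \ref{lem:real}, there is $0<\epsilon<1$ such that for real $|t|\leq\epsilon$
\[
g_\lambda(t)=\kappa\, e^{-i\lambda f(t)}b(t)+O(\lambda^{-1}),\qquad b>0.
\]
Here $f(t)=H(te_1+e_d)$, and $f(t)=O(t^2)$ because $H_\theta(e_d)=0$.
\end{itemize}
In the lower half plane, the harmonic measure of $\R\setminus[-T,T]$ equals $1/2$ on the semicircle $|t|=T$. Apply the two-constants theorem to $(t-i)^{-N_0}g_\lambda(t)$. It shows that $g_\lambda=O(\lambda^{-\infty})$ on this semicircle.

Let $M$ be large, let $\sigma=(N_0+1)\epsilon^{-2}\log M$, and let $M^{1/4}\leq\lambda\leq M$. On the semicircle, $e^{-\sigma t^2}$ is bounded by a fixed power of $M$. Deforming the contour gives
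\[
\int_{-T}^Tg_\lambda(t)e^{-\sigma t^2}dt=O(M^{-1}).
\]
The contribution of $\epsilon\leq|t|\leq T$ is also $O(M^{-1})$, by the choice of $\sigma$. Hence
\[
J(\lambda):=\int_{-\epsilon}^\epsilon\cos(\lambda f(t))\,b(t)e^{-\sigma t^2}dt=O(\lambda^{-1}),\qquad M^{1/4}\leq\lambda\leq M.
\]
Trivially $J=O(1)$ for all $\lambda$. Therefore
\[
\int_{-\epsilon}^\epsilon\frac{1-\cos(Mf(t))}{Mf(t)^2}\,b(t)e^{-\sigma t^2}dt=\int_0^M\Big(1-\frac\lambda M\Big)J(\lambda)\,d\lambda\leq CM^{1/4}.
\]
The integrand on the left is nonnegative, and it is at least $c_1M$ for $|t|\leq c_1M^{-1/2}$, with some $c_1>0$. This is impossible for large $M$. Lemma \ref{lem:key} and Theorem \ref{thm:spec} are proved.

\section{The proof of the rigidity}\label{sec:rigid}

We now prove Theorem \ref{thm:main}. We use the following published results on a closed manifold $\Sigma$ of dimension $d\geq2$.
\begin{enumerate}
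\item[(F1)] If the geodesic flow of $\Sigma$ is periodic, then the universal cover is compact, and its cohomology ring over any field has a single generator (Bott--Samelson; see \cite[Theorem 7.37]{Be} and \cite{Mc}).
\item[(F2)] If the flow is periodic, $\Sigma$ is homeomorphic to a sphere and $d\neq3$, then all prime geodesics have the same length $\ell$ \cite{GG,RW}. Each of them has exactly $d-1$ conjugate points in $(0,\ell)$, counted with multiplicity; see \cite[Chapter 7]{Be} and \cite{RW}.
\item[(F3)] If $\Sigma$ is homeomorphic to a sphere and its injectivity radius equals its diameter, then $\Sigma$ is round (Green, Berger, Kazdan, Weinstein and Yang; see \cite[Appendices D and E]{Be} and \cite{Ya}).
\item[(F4)] Let $\Sigma$ be homeomorphic to a sphere, with all prime geodesics of length $2\pi$. Then $\vol\Sigma=\vol\mathbb S^d$ \cite{We,Ya}. For any constant $\nu>0$, the eigenvalues of $\sqrt{-\Delta+\nu^2}$ form clusters $k+\frac{d-1}2+O(k^{-1})$, $k\in\Z$. For large $k$, the number of eigenvalues in the $k$-th cluster is
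\[
\int_Z e^{k\omega+\omega'}\hat A(Z).
\]
Here $Z=S^*\Sigma/S^1$ is the symplectic manifold of oriented geodesics, $\omega$ is the Euler class of $S^*\Sigma\to Z$, and $\omega'\in H^2(Z;\Q)$ is a fixed class \cite{CdV,BG}.
\end{enumerate}
We also use the standard heat trace expansion (see, e.g., \cite{Ta}):
\begin{equation}\label{heat}
\Tr e^{-t(-\Delta+\nu^2)}=(4\pi t)^{-d/2}\int_\Sigma\Big(1+t\big(\tfrac R6-\nu^2\big)+t^2A_2+O(t^3)\Big),
\end{equation}
where
\[
A_2=\frac12\Big(\frac R6-\nu^2\Big)^2+\frac1{180}\Big(|\mathsf W|^2+\frac{6-d}{d-2}|\mathsf E|^2-\frac{d-3}{d(d-1)}R^2\Big).
\]
Here $d\geq3$, and $R$, $\mathsf E$, $\mathsf W$ are the scalar, traceless Ricci and Weyl curvatures.

Let $\tilde Y$ be the universal cover of $Y$. We first note that \emph{it suffices to show that $\tilde Y$ is a round sphere of some radius $1/\varrho$}. Indeed, $2\pi|\pi_1(Y)|$ is a period on $\tilde Y$, so $\varrho$ is rational. For infinitely many integers $l$, the operator $P$ has an eigenvalue $\mu_l$ with
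\[
\mu_l^2=\varrho^2(l+\alpha)^2+(1-\varrho^2)\alpha^2 .
\]
The numbers $\mu_l-\varrho(l+\alpha)$ tend to zero, and by \eqref{specP} they lie in a discrete subgroup of $\Q$. So they vanish for large $l$, and $\varrho=1$.

\subsection{The proof of Theorem \ref{thm:main}(i)}
We begin with a consequence of (F2) and (F3).

\begin{lemma}\label{lem:focus}
Let $\Sigma$ and $\ell$ be as in {\rm(F2)}, and let $T\notin\ell\Z$. Suppose that, for each $y$, the point $\exp_y(T\eta)$ does not depend on the unit vector $\eta$. Then $\Sigma$ is round.
\end{lemma}

\begin{proof}
We may assume that $0<T<\ell$. Along every geodesic, both $T$ and $\ell-T$ are conjugate times of multiplicity $d-1$. By (F2), $T=\ell/2$ and there is no earlier conjugate time. The map $\eta\mapsto\dot\gamma_\eta(T)$ is a continuous injection between unit spheres, hence a homeomorphism.

So $\exp_y$ induces a local homeomorphism from the ball of radius $T$, with its boundary collapsed to a point, to the simply connected space $\Sigma$. This map is a homeomorphism. Thus the injectivity radius and the diameter both equal $T$, and (F3) applies.
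\end{proof}

\textbf{Step 1:} $d=2$ or $d=4$. Apply Lemma \ref{lem:key}(b) with $v=u_y$, so that $k$ is the minimum of $\cork$ on $\Lambda$. By \eqref{layer} and \eqref{breal}, the principal symbol of $u_y$ at $x_0$ is a multiple of a real homogeneous polynomial on $\R^k$. This polynomial has degree $(d-k)/2$ and, by ellipticity, no zeros outside the origin. Since $d$ is even, so is $k$. Then $\R^k\setminus0$ is connected, and the degree must be even. So $4$ divides $d-k$, which forces $k=d$.

Hence $d\pp=0$, the set $G_y$ is a single point $Ay$, and $u_y=b\,\delta_{Ay}$. Pairing with the constant function gives $b=e^{-i\pi\alpha}=i^{-(d-1)}$.

Let $N$ be the number of conjugate points in $(0,\pi]$ along a geodesic from $y$, counted with multiplicity. For small $t>0$ we have
\[
e^{-i(\pi+t)P}\delta_y=b\,e^{-itP}\delta_{Ay}.
\]
Relative to the short time parametrix, the principal symbol of the left side carries the Maslov factor $i^{-N}$ \cite[Section 6]{DG}. Thus $i^{-N}=b$, and $N$ is odd.

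On $\tilde Y$, the point $\tilde Ay=\exp_y(\pi\eta)$ is also independent of $\eta$, by connectedness. The map $\tilde A$ sends $\gamma(t)$ to $\gamma(t+\pi)$ for every unit speed geodesic $\gamma$, so it is an isometry. For small $t>0$ we have $\tilde A\exp_y(t\eta)=\exp_y((\pi+t)\eta)$, and the Jacobian of $\exp_y$ at $(\pi+t)\eta$ has sign $(-1)^N$. Therefore $\tilde A$ reverses orientation.

If $d=2$, then $\tilde Y$ is a sphere by (F1). If $d=4$, then (F1) gives $b_2(\tilde Y)\leq1$, and the existence of $\tilde A$ shows that the signature is zero. So $b_2(\tilde Y)=0$, and $\tilde Y$ is homeomorphic to a sphere by Freedman's theorem. In both cases (F2) applies. Since $\tilde A$ is not the identity, $\pi\notin\ell\Z$. By Lemma \ref{lem:focus}, $\tilde Y$ is round.

\medskip
\textbf{Step 2:} $d=3$. Here $\alpha=1$, and \eqref{specP} gives
\[
\Tr e^{-itP}=\sum_{k\geq1}m_ke^{-ikt},\qquad m_k\in\Z.
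\]
The geodesic flow is a circle action without fixed points on the compact manifold $S^*Y$. So all its periods lie in $(2\pi/L)\Z$ for some integer $L$. The maps $\Phi_{2\pi j/L}$ have finite order, and hence their fixed sets are clean.

By the trace formula \cite[Theorem 4.5]{DG}, $\Tr e^{-itP}$ is smooth except for classical conormal singularities at these periods. Taking Fourier coefficients, we find that on each residue class modulo $L$ the sequence $m_k$ has an asymptotic expansion in decreasing powers of $k$, with exponents at most $2$. Its third differences along the class are integers that tend to zero. So $m_k$ is eventually a polynomial on each class.

Consequently $\Tr P^{-s}$ is an entire function plus a combination of Hurwitz zeta functions, and it can have poles only at $s=1,2,3$. A term in $t^{1/2}$ in \eqref{heat} would give a pole at $s=-1$. Therefore
\[
0=\int_YA_2=\int_Y\Big(\frac12\Big(\frac R6-1\Big)^2+\frac1{60}|\mathsf E|^2\Big).
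\]
Thus $R=6$ and $\mathsf E=0$, and $Y$ has constant curvature $1$.

\medskip
\textbf{Step 3:} $d=5$. Since $5$ is prime, (F1) shows that $\tilde Y$ has the cohomology of a sphere over every field. By Smale's theorem it is homeomorphic to $\mathbb S^5$. Let $\ell$ be as in (F2). If $2\pi\notin\ell\Z$, then Lemma \ref{lem:focus} applies with $T=2\pi$. So we may assume that $\ell=2\pi/L$ for an integer $L\geq1$.

Let $\tilde P$ be the lift of $P$. Then $e^{-2\pi i\tilde P}$ is pseudodifferential, and the sum of the deck translates of its kernel is the kernel of $e^{-2\pi iP}=1$. Hence $e^{-2\pi i\tilde P}-1$ is smoothing. Each eigenvalue $\mu$ of $\tilde P$ therefore lies within $O(\mu^{-\infty})$ of $\Z$.

Let $\Sigma$ be $\tilde Y$ with its metric multiplied by $L^2$. Its prime geodesics have length $2\pi$, and
\[
L^{-1}\tilde P=\sqrt{-\Delta_\Sigma+\nu^2},\qquad \nu=2/L\leq2.
\]
By (F4) the eigenvalues of this operator cluster at the integers $k$. By the previous paragraph the clusters lie within $O(k^{-\infty})$ of $k$. Let $p(k)$ be the polynomial given by (F4) that counts the cluster at $k$. The Euler--Maclaurin formula yields
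\begin{equation}\label{heatp}
\Tr e^{-t(-\Delta_\Sigma+\nu^2)}=\int_0^\infty p(s)e^{-ts^2}ds+O(1).
\end{equation}

We compute $p$. The manifold $S^*\Sigma$ has the rational cohomology of $\mathbb S^4\times\mathbb S^5$. The Gysin sequence of $S^*\Sigma\to Z$ shows that $H^2(Z;\Q)=\Q\omega$ and $b_4(Z)=2$. It also shows that the kernel of the pullback on $H^4(Z;\Q)$ is $\Q\omega^2$. The Pontryagin class $p_1(Z)$ pulls back to $p_1(S^*\Sigma)=0$, so $p_1(Z)=x\omega^2$ for some $x\in\Q$.

Compare \eqref{heatp} with \eqref{heat}. The terms in $t^{-5/2}$, together with $\vol\Sigma=\pi^3$, give $\int_Z\omega^4=2$. There is no term in $t^{-2}$, so $p$ has no cubic term. Since $\omega'\in\Q\omega$, it follows that
\[
p(k)=\int_Ze^{k\omega}\hat A(Z)=\frac{k^4}{12}-\frac{xk^2}{24}+b,\qquad b=\int_Z\frac{7p_1^2-4p_2}{5760}.
\]
The signature $\varsigma$ of $Z$ is $0$ or $2$, and $45\varsigma=\int_Z(7p_2-p_1^2)$ by Hirzebruch's theorem. Eliminating $p_2$ gives $b=(x^2-2\varsigma)/448$.

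The polynomial $p$ takes integer values at all large integers, hence at all integers. From $p(1)-p(0)\in\Z$ we get $x\in2+24\Z$. Then $p(0)\in\Z$ rules out $\varsigma=0$. Thus
\begin{equation}\label{xb}
x\in2+24\Z,\qquad b=\frac{x^2-4}{448}.
\end{equation}

The integral in \eqref{heatp} equals $\frac{\sqrt\pi}{32}t^{-5/2}\big(1-\frac x3t+16bt^2\big)$. So the mean value of $R$ is $\bar R=6\nu^2-2x$, and the mean value of $A_2$ is $16b$. Inserting the formula for $A_2$ and using \eqref{xb}, we obtain
\[
\frac1{\vol\Sigma}\int_\Sigma\Big(\frac{(R-\bar R)^2}{75}+\frac{|\mathsf W|^2}{180}+\frac{|\mathsf E|^2}{540}\Big)=\frac{(3\nu^2-x)^2}{450}-\frac{5x^2}{252}-\frac17 .
\]
If $|x|\geq22$, then $|3\nu^2-x|\leq2|x|$ and the right side is negative, which is impossible. Hence $x=2$, and the right side is at most $\frac{100}{450}-\frac29=0$. So the integrand vanishes and $\Sigma$ has constant curvature. This proves (i).

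\subsection{The proof of Theorem \ref{thm:main}(ii)}\label{sec:loop}
We argue in two steps.

\textbf{Step 1:} every geodesic minimizes up to time $\pi$. Let $O$ be the set of points that carry no geodesic loop of length at most $\pi$. It is open, and it is nonempty by hypothesis. Let $O'$ be the closed set of points $y$ with $\dist(y,G_y)=\pi$. Clearly $O'\subset O$.

Conversely, let $y\in O$ and put $\vartheta=\dist(y,G_y)\in(0,\pi]$. Let $\gamma$ be a unit speed geodesic with $\gamma(0)=y$ and $x_0=\gamma(\vartheta)\in G_y$. For small $\epsilon>0$, the function $\phi=\dist(\gamma(\vartheta-\epsilon),\cdot)$ is smooth near $x_0$, with gradient $\dot\gamma(\vartheta)$ at $x_0$. By the triangle inequality, $\phi\geq\epsilon=\phi(x_0)$ on $G_y$. Lemma \ref{lem:key}(c) now shows that $\gamma(\vartheta-\pi)=y$.

Since $y\in O$, this forces $\vartheta=\pi$. Thus $O=O'$, and this set is all of $Y$ by connectedness.

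\textbf{Step 2:} each $G_y$ is a point. Let $\Pi_k$ be the spectral projector of $P$ at $\alpha+k$, and let $y'\in G_y$. By \eqref{specP},
\[
w(t):=\cos(tP)(y,y')=\sum_{k\geq0}\Pi_k(y,y')\cos\big((\alpha+k)t\big).
\]
Since $2\alpha\in\Z$, the distribution $2e^{-i\alpha t}w(t)$ is $2\pi$-periodic. By Step 1 and the finite speed of propagation, it vanishes for $|t|<\pi$. So it is supported in $\pi+2\pi\Z$, and its $k$-th Fourier coefficient is $(-1)^kq(k)$ for a polynomial $q$. Reading off the coefficients, we find
\[
q(k)=(-1)^k\Pi_k(y,y')\quad(k\geq0),\qquad q(k)=0\quad(-d+2\leq k\leq-1),
\]
and $q(-(d-1)-k)=(-1)^{d-1}q(k)$.

Moreover $q(0)=1/\vol Y$, and the local Weyl bound $|\Pi_k(y,y')|\leq C(1+k)^{d-1}$ gives $\deg q\leq d-1$. These conditions determine $q$:
\[
q(k)=\frac{2k+d-1}{(d-1)!\,\vol Y}\prod_{j=1}^{d-2}(k+j).
\]
In particular, $q$ is the same for all $y'\in G_y$.

Let $y_1,\dots,y_L$ be distinct points of $G_y$, and put $\mu=L^{-1}\sum_j\delta_{y_j}$. Then $q(k)\leq\|\Pi_k\delta_y\|_{L^2}\|\Pi_k\mu\|_{L^2}$. By the Cauchy--Schwarz inequality,
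\[
\sum_{k\geq0}q(k)e^{-t(\alpha+k)^2}\leq\langle e^{-tP^2}\delta_y,\delta_y\rangle^{1/2}\langle e^{-tP^2}\mu,\mu\rangle^{1/2}.
\]
As $t\to0$, the right side is asymptotic to $L^{-1/2}(4\pi t)^{-d/2}$. The left side is asymptotic to a positive multiple of $t^{-d/2}$ that does not depend on $L$. So $L$ is bounded, and the connected set $G_y$ is a single point.

All geodesics from $y$ thus minimize up to time $\pi$ and then meet at one point. Hence $Y$ is homeomorphic to a sphere, and its injectivity radius and diameter equal $\pi$. By (F3), $Y$ is the unit sphere.

\subsection{The proof of Theorem \ref{thm:main}(iii)}
Lift $h$ to $\tilde Y=\mathbb S^d$. If the neighborhood is small enough, geodesic segments of length at most $2\pi$ are $C^1$ close to great circle arcs. This has three consequences.
\begin{itemize}
\item There is no geodesic loop of length at most $\pi$ on $\tilde Y$.
\item The closed geodesics of Theorem \ref{thm:spec} lift to closed geodesics of length $2\pi$. So the diameter of $\tilde Y$ is at most $\pi$.
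\item For $y\in\tilde Y$, the front $\tilde G_y=\{\exp_y(\pi\eta):|\eta|=1\}$ lies in a small ball about $-y$, on which the covering map is injective.
\end{itemize}
By the last property, the local statement Lemma \ref{lem:key}(c) holds for $\tilde G_y$. The argument of Step 1 in Section \ref{sec:loop} then gives $\dist(y,\tilde G_y)=\pi$ for every $y\in\tilde Y$. So the injectivity radius and the diameter of $\tilde Y$ both equal $\pi$, and $\tilde Y$ is the unit sphere by (F3). This completes the proof of Theorem \ref{thm:main}.

\end{document}
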